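\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\title{A valuative proof of the criterion for canonical weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Ishii's criterion describes the weights whose blow-up is the canonical
modification of an isolated hypersurface singularity of dimension
$n\geq 2$. We prove it by estimating the order of the residue form along
divisorial valuations, with no use of toric resolution, duality or
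inversion of adjunction. The necessity half needs a hypothesis which is
tacit in the original proof. We show that this hypothesis cannot be
omitted, that it excludes only weights for which the conclusion is false,
and that it is automatic for log-canonical singularities. We also recover
the counter example to the Reid--Watanabe conjecture without deformation
theory.

\setcounter{section}{-1}
\section{Introduction}

\begin{say}
We work over $\bC$. A projective birational morphism $Y\to X$ is called
the canonical modification of $X$ when $Y$ is normal with canonical
singularities and $K_Y$ is ample over $X$. For an isolated singularity
$X=\{f=0\}\subset\bC^{n+1}$, a weight $p$ is called canonical when the
$p$-blow-up of $X$ is the canonical modification.

Reid and Watanabe conjectured that an isolated log-canonical,
non-canonical hypersurface singularity in $\bC^4$ always has a canonical
weight in suitable coordinates. Ishii \cite{I} disproved this by means of
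a numerical criterion. Her main theorem \cite[Theorem 2.8]{I} states that
a canonical weight is \emph{$f$-minimal} (Definition \ref{def}), and that
the converse holds for non-degenerate $f$. The purpose of this paper is to
give a short and elementary proof of the criterion.
\end{say}

\begin{say}
The statement needs one correction. For $f=x_0^3+x_1^4+x_2^4$, the weight
$(5,4,4)$ is canonical but not $f$-minimal (Example \ref{example}). The
proof in \cite{I} identifies $K_Y$ with $(K_Z+Y)|_Y$, where $Z$ is the
weighted blow-up of $\bC^{n+1}$. This presupposes that $Y$ contains no
codimension two component of the singular locus of $Z$; we then call $p$
\emph{well formed}.

Theorem \ref{main} proves sufficiency exactly as stated in \cite{I}, and
necessity for arbitrary $f$ and every well formed $p$. It also shows that
$f$-minimal weights are always well formed. Thus it establishes the
original assertion in every case in which that assertion is true.
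\end{say}

\begin{say}
The argument of \cite{I} computes discrepancies on toric modifications of
$Z$. It transfers them to $Y$ by a normality criterion, which rests on
duality and on the Cohen--Macaulay property of divisors in
$\bQ$-factorial log-terminal varieties. For sufficiency it uses a toric
embedded resolution. Later work on related questions, by
Ishii--Prokhorov \cite[\S 3]{IP}, Ambro \cite{A} and Fujino--Sato
\cite[\S 6]{FS}, also relies on toric resolution.

Here we reduce both sides of the criterion to a single inequality, which
is tested on divisorial valuations in Proposition \ref{geometric} and on
vectors with non-monomial initial form in Proposition \ref{numerical}.
Two estimates for the residue form pass between the two tests. Apart from
the standard description of a weighted blow-up, the only theorem used is
Serre's normality criterion.

Several ingredients have antecedents, although all are proved below.
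Restricting to non-monomial initial forms is the method of Ambro
\cite{A}, and Lemma \ref{add} is a variant of \cite[Lemma 2.2]{A}. These
vectors lie in the local tropicalization of \cite[\S 11]{PS}. The use of
non-degeneracy in Lemma \ref{lower} is the valuative form of its
description by integral closure \cite{S}. Lemma \ref{conductor} is the
classical effectivity of the conductor, and Lemma \ref{upper} is a form of
Reid's test \cite[Theorem 4.6]{R}. The correction term to adjunction on a
weighted blow-up is taken into account in \cite[Lemmas 3.2 and 4.4]{IP},
and the name ``well formed'' is borrowed from \cite{F}.

The criterion is proved completely in \S 1 and \S 2. The other two
sections show that its main applications are unaffected by the correction:
\S 3 treats log-canonical singularities, and \S 4 the Reid--Watanabe
conjecture.
\end{say}

\section{Valuations on a hypersurface}

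\begin{say}\label{notation}
Let $n\geq2$, and let $f\in\bC[x_0,\dots,x_n]$ define a hypersurface $X$
with an isolated singular point at the origin. After shrinking, $X$ is
irreducible and normal, and $X\setminus\{0\}$ is smooth. In particular no
$x_j$ divides $f$.

Let $e_0,\dots,e_n$ be the standard basis of $N=\bZ^{n+1}$. A vector is
positive if all its entries are, and a \emph{weight} is a primitive
positive vector of $N$. For a non-negative vector $q$ put
\[
|q|=\sum q_i,\qquad q(\alpha)=\sum q_i\alpha_i,\qquad
d(q)=q(f)-|q|+1,
\]
where $q(f)$ is the least value of $q(\alpha)$ over the monomials
$x^\alpha$ of $f$. Then
\begin{equation}\label{d}
d(e_j)=0,\qquad d(kq)=k\,d(q)-(k-1)\leq k\,d(q)\quad(k\geq1).
\end{equation}
Let $f_q$ be the sum of the terms of $f$ of $q$-degree $q(f)$. A positive
$q\in N$ is \emph{tropical} if $f_q$ has at least two terms. The
polynomial $f$ is \emph{non-degenerate} if, for every positive $q$, the
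polynomial $f_q$ and its partial derivatives have no common zero in
$(\bC^*)^{n+1}$.

The canonical sheaf of $X$ is generated by the residue $\omega$ of
$dx_0\wedge\dots\wedge dx_n/f$. For every $j$ we have
\begin{equation}\label{omega}
\omega=\pm\frac{x_0\cdots x_n}{x_j\,\partial_jf}\,
\bigwedge_{i\neq j}\frac{dx_i}{x_i}.
\end{equation}
By a \emph{valuation} we mean the order function $v=v_E$ of a prime
divisor $E$ which lies over the origin on a normal birational model of
$X$. Thus $v(x)=(v(x_0),\dots,v(x_n))$ is a positive vector of $N$, and
$v(\omega)$ is the discrepancy of $E$ over $X$.
\end{say}

\begin{lem}\label{lower}
Let $f$ be non-degenerate. For every valuation $v$, the vector $q=v(x)$
is tropical and $v(\omega)\geq-d(q)$.
\end{lem}

\begin{proof}
Let $t$ be an equation of $E$ at a general point, and let $\xi_j\neq0$ be
the value of $x_j/t^{q_j}$ at that point. Dividing the relation $f(x)=0$
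by $t^{q(f)}$ gives $f_q(\xi)=0$, so $q$ is tropical. By non-degeneracy
$\partial_jf_q(\xi)\neq0$ for some $j$, and then
$v(x_j\partial_jf)=q(f)$. A wedge product of logarithmic differentials
has at most a simple pole along $E$. Hence \eqref{omega} gives
$v(\omega)\geq|q|-q(f)-1$.
\end{proof}

\begin{lem}\label{conductor}
Let $W=\{g=0\}$ be a reduced hypersurface in an open subset of
$\bC^{n+1}$, with residue form $\omega_W$, and let $E$ be a prime divisor
on its normalization. Then $\ord_E\omega_W\leq0$, and the inequality is
strict if $W$ is singular along the image of $E$.
\end{lem}

\begin{proof}
If $W$ is smooth at a general point of the image, the order is $0$.
Otherwise choose local coordinates $s,u,z_2,\dots,z_n$ at such a point,
so that the image is $\{s=u=0\}$ and $\ord_Es\leq\ord_Eu$. Up to a unit,
$\omega_W=ds\wedge dz_2\wedge\dots\wedge dz_n/\partial_ug$. The numerator
has order $\ord_Es-1$, because the $z_k$ restrict to local coordinates on
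$E$. The denominator lies in the ideal $(s,u)$, so it has order at least
$\ord_Es$.
\end{proof}

\begin{lem}\label{upper}
Let $f$ be arbitrary. For every primitive tropical $q$ there are a
valuation $v$ and an integer $c\geq1$ with $v(x)=cq$ and
$v(\omega)\leq-c\,d(q)$.
\end{lem}

\begin{proof}
Completing $q$ to a basis of $N$ gives coordinates $t,z_1,\dots,z_n$ on
the torus with $x_j=t^{q_j}z^{\gamma_j}$. Write $f=t^{q(f)}g(t,z)$. The
proper transform of $X$ in $\bC\times(\bC^*)^n$ is $W=\{g=0\}$, and
$\omega=t^{-d(q)}\omega_W$ up to a unit. The Laurent polynomial $g(0,z)$
has at least two terms, so $W$ meets $\{t=0\}$. Let $E$ be a component of
$\{t=0\}$ on the normalization of $W$. By Lemma \ref{conductor} we may
take $v=v_E$ and $c=v(t)$.
\end{proof}

\begin{lem}\label{add}
Let $q\in N$ be positive, let $x^\alpha$ be a monomial of $f_q$, and let
$r\in N$ be non-negative with $r(\alpha)>r(f)$. Then there are integers
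$a\geq1$, $b\geq0$ such that $aq+br$ is tropical and
\[
d(aq+br)\geq a\,d(q)+b\,d(r).
\]
\end{lem}

\begin{proof}
If $q$ is tropical, take $(a,b)=(1,0)$. Otherwise $x^\alpha$ is the only
monomial of $f_{q+\lambda r}$ for small $\lambda\geq0$, while it does not
occur there for large $\lambda$. Let $\lambda=b/a$, in lowest terms, be
the first value at which a second monomial $x^\beta$ appears. Then
$w=aq+br$ is tropical and $b\,r(\alpha-\beta)=a\,q(\beta-\alpha)>0$. So
$r(\alpha-\beta)$ is a positive multiple of $a$, and
$r(\alpha)\geq r(f)+a$. Therefore
$w(f)=w(\alpha)\geq a\,q(f)+b\,r(f)+ab$, that is,
\[
d(w)\geq a\,d(q)+b\,d(r)+(a-1)(b-1).\qedhere
\]
\end{proof}

\section{The criterion for canonical weights}

\begin{say}\label{cone}
Fix a weight $p$. The fan of the $p$-blow-up of $\bC^{n+1}$ has maximal
cones $\sigma_0,\dots,\sigma_n$, where $\sigma_i$ is spanned by $p$ and
the $e_j$ with $j\neq i$. For positive $q$ put
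\[
\mu(q)=\min_i\,q_i/p_i.
\]
Then $q\in\sigma_i$ if and only if $i$ attains this minimum, and $q$ is
interior to $\sigma_i$ if and only if $i$ alone attains it.

The \emph{essential cone} is
$C(f)=\{q\in\bR_{\geq0}^{n+1}\mid q(f)\geq|q|\}$. Its non-zero elements
are positive. Indeed, suppose $q\in C(f)$ and $q_0=0$. Since $X$ is not
singular along the $x_0$-axis, $f$ contains a monomial $x_0^k$ or
$x_0^kx_j$, so $|q|\leq q(f)\leq q_j$ for some $j$. Thus $q=q_je_j$,
which gives $q(f)=0$ and $q=0$.
\end{say}

\begin{defn}\label{def}
(1) Following \cite[2.4]{I}, the weight $p$ is \emph{$f$-minimal} if
$p\in C(f)$, that is $d(p)\geq1$, and every primitive $q\in C(f)\cap N$
satisfies at least one of the following:
\begin{itemize}
\item[(a)] $d(q)\leq\mu(q)\,d(p)$;
\item[(b)] $q(f)\leq\mu(q)\,p(f)$, and only one index attains $\mu(q)$.
\end{itemize}
The two inequalities are the relations $p\leq_fq$ and $p\prec_fq$ of
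\cite{I}.

(2) The weight $p$ is \emph{well formed} (for $f$) if
$m_j:=\gcd(p_i\mid i\neq j)$ equals $1$ for every $j$ such that $x_j$
divides $f_p$.
\end{defn}

\begin{prop}\label{numerical}
The weight $p$ is $f$-minimal if and only if $d(p)\geq1$ and
\begin{equation}\tag{T}
d(q)\leq\mu(q)\,d(p)\quad\text{for every tropical }q.
\end{equation}
\end{prop}

\begin{proof}
Let $p$ be $f$-minimal. By \eqref{d} it is enough to check (T) for
primitive $q$ with $d(q)\geq1$. Suppose such a $q$ satisfies (b), with
index $i$. The vector $r=q-\mu(q)p$ has $r_i=0$ and all other entries
positive. Every monomial $x^\alpha$ of $f_q$ has
$r(\alpha)\leq q(f)-\mu(q)p(f)\leq0$, so it is a power of $x_i$. Thus $q$
is not tropical. Hence the tropical ones satisfy (a).

Conversely, assume $d(p)\geq1$ and (T). Let a primitive $q\in C(f)\cap N$
violate (a), and fix a monomial $x^\alpha$ of $f_q$. Take any index $i$
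attaining $\mu(q)$, and consider the linear form $\ell(u)=d(p)u_i/p_i$.
We have $d\leq\ell$ on tropical vectors, $d(q)>\ell(q)$, and
$d(r)=\ell(r)$ for $r=p$ and for $r=e_j$ with $j\neq i$. So Lemma
\ref{add} forces $r(\alpha)=r(f)$ for all these $r$. The cases $r=e_j$
say that $x^\alpha$ is a power of $x_i$, and in particular $i$ is unique.
The case $r=p$ now gives $q(f)=\mu(q)p(\alpha)=\mu(q)p(f)$. Hence $q$
satisfies (b).
\end{proof}

\begin{lem}\label{wellformed}
An $f$-minimal weight $p$ is well formed.
\end{lem}

\begin{proof}
Suppose $x_j$ divides $f_p$ and $m=m_j>1$. As $m$ does not divide $p_j$,
there is an integer $s$ with $0<s<m$ such that $q=(p+se_j)/m$ lies in
$N$. This vector is primitive, and $m\,q(f)\geq p(f)+1$. Therefore
\[
m\,d(q)\geq p(f)+1-|p|-s+m>d(p).
\]
So $q\in C(f)$, and (a) fails because $\mu(q)=1/m$. This minimum is
attained by $n\geq2$ indices, so (b) fails too.
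\end{proof}

\begin{say}\label{charts}
Let $Y=X(p)$ be the proper transform of $X$ under the $p$-blow-up. Its
fibre over the origin is $\{f_p=0\}\subset\bP(p)$. The chart of $Y$
belonging to $\sigma_i$ is $Y_i=H_i/G_i$, where
\[
x_i=t^{p_i},\qquad x_j=t^{p_j}y_j\ \ (j\neq i),\qquad
H_i=\{t^{-p(f)}f=0\},
\]
and the group $G_i$ of $p_i$-th roots of unity acts by
$(t,y_j)\mapsto(\zeta^{-1}t,\zeta^{p_j}y_j)$. Off $\{t=0\}$ the action is
free and $H_i$ is smooth. A valuation $v$ has a centre on $Y_i$ if and
only if $v(x)\in\sigma_i$. The exceptional divisor of the ambient blow-up
restricts to a $\bQ$-Cartier divisor $D$ with
$p_iD|_{Y_i}=\operatorname{div}(x_i)$, and $-D$ is ample over $X$.

The substitution above gives $\omega=\pm p_i\,t^{-d(p)}\omega_{H_i}$.
Hence, up to a non-zero constant,
\begin{equation}\label{theta}
\theta_i:=x_i^{d(p)}\omega^{p_i}\quad\text{pulls back to}\quad
\omega_{H_i}^{p_i}.
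\end{equation}
\end{say}

\begin{prop}\label{geometric}
A well formed weight $p$ is canonical if and only if $d(p)\geq1$ and
\begin{equation}\tag{V}
-v(\omega)\leq\mu(v(x))\,d(p)\quad\text{for every valuation }v.
\end{equation}
In this case $K_Y=-d(p)D$.
\end{prop}

\begin{proof}
Condition (V) says that $v(\theta_i)\geq0$ whenever $v$ has a centre on
$Y_i$. At a general point of a component of $H_i\cap\{t=0\}$ at most one
$y_j$ vanishes, and if one does then $x_j$ divides $f_p$. Since $p$ is
primitive and well formed, the stabilizer of the point is trivial. So
$H_i\to Y_i$ is \'etale in codimension one.

First, (V) implies that $Y$ is normal. If $H_i$ were singular along a
divisor, then Lemma \ref{conductor} and \eqref{theta} would give a
divisor on the normalization of $Y_i$, lying over the origin, along which
$\theta_i$ has a pole. So the hypersurface $H_i$ is smooth in codimension
one. It is normal by Serre's criterion, and so is its quotient $Y_i$.

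We may therefore assume in both directions that $Y$ is normal. By
\eqref{theta}, $\theta_i$ generates $\mathcal O(p_iK_Y)$ on $Y_i$. Thus
$K_Y=\operatorname{div}(\omega)=-d(p)D$ is $\bQ$-Cartier, and it is ample
over $X$ exactly when $d(p)\geq1$. Moreover, a valuation with a centre on
$Y_i$ has discrepancy $v(\theta_i)/p_i$ over $Y$. As $Y$ is smooth away
from the fibre over the origin, it has canonical singularities exactly
when (V) holds.
\end{proof}

\begin{thm}\label{main}
Let $f\in\bC[x_0,\dots,x_n]$, $n\geq2$, define an isolated singularity
$(X,0)$, and let $p$ be a weight. Consider the conditions:
\begin{itemize}
\item[(i)] $X(p)\to X$ is the canonical modification;
\item[(ii)] $p$ is $f$-minimal.
\end{itemize}
If {\rm(i)} holds, then {\rm(ii)} holds if and only if $p$ is well
formed. If $f$ is non-degenerate, then {\rm(ii)} implies {\rm(i)}.
\end{thm}

\begin{proof}
By Lemma \ref{wellformed} we may assume that $p$ is well formed. By
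Propositions \ref{numerical} and \ref{geometric} it remains to compare
(V) with (T).

Assume (V). For a primitive tropical $q$, the valuation of Lemma
\ref{upper} gives
\[
c\,d(q)\leq-v(\omega)\leq c\,\mu(q)\,d(p).
\]
Together with \eqref{d} this is (T).

Assume (T), and let $f$ be non-degenerate. For any valuation $v$, Lemma
\ref{lower} shows that $q=v(x)$ is tropical and
\[
-v(\omega)\leq d(q)\leq\mu(q)\,d(p).
\]
This is (V).
\end{proof}

\begin{exmp}\label{example}
Condition (i) alone does not imply (ii). Let $f=x_0^3+x_1^4+x_2^4$, for
which Tomari observed that $(1,1,1)$ and $(4,3,3)$ are canonical weights
\cite[2.10]{I}. Take $p=(5,4,4)$. Then $H_1=\{y_0^3+t(1+y_2^4)=0\}$, and
its ring of invariants is generated by
\[
t^4=x_1,\qquad u=ty_0=x_0/x_1,\qquad y_2=x_2/x_1,\qquad
y_0^4=-u(1+y_2^4).
\]
So $Y_1$ is the chart $\{u^3+x_1(1+y_2^4)=0\}$ of the ordinary blow-up,
and likewise for $Y_2$. For both blow-ups the initial form is $x_0^3$, so
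these two charts cover the exceptional fibre. Hence $X(p)$ is the
ordinary blow-up of $X$. Its singularities are four points of type $A_2$,
and its canonical sheaf is $\mathcal O(1)$. Thus $p$ is canonical.

However, $p(f)=15$ and $d(p)=3$, while $q=(2,1,1)$ has $q(f)=4$, $d(q)=1$
and $\mu(q)=1/4$. So $q$ lies in $C(f)$ and satisfies neither (a) nor
(b).
\end{exmp}

\section{Log-canonical singularities}

\begin{prop}\label{lc}
If $(X,0)$ is log-canonical, every canonical weight is well formed.
\end{prop}

\begin{proof}
Let $Y=X(p)$ be the canonical modification, and let $E$ run through the
components of its exceptional fibre. By the negativity lemma
\cite[Lemma 3.39]{KM}, a relatively ample divisor supported on this fibre
has all its coefficients negative. As $X$ is log-canonical,
$v_E(\omega)=-1$ for all $E$. Since $Y$ has canonical singularities, a
monomial $x^\alpha$ and an integer $k\geq1$ satisfy
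\begin{equation}\label{extend}
v_E(x^\alpha)\geq k\text{ for all }E\quad\Longrightarrow\quad
-v(\omega)\leq v(x^\alpha)/k\text{ for all }v.
\end{equation}

Put $\mu_E=\mu(v_E(x))$. We have $v_E(x_i)=\mu_Ep_i$ unless $E$ is the
hyperplane $E_i=\{x_i=0\}$ of $\bP(p)$. So $\mu_E\in\frac1{m_j}\bZ$ if
$E=E_j$, and $\mu_E\in\bZ$ if $E$ is not a coordinate hyperplane.

Suppose $p$ is not well formed. Among the $E_j$ which occur in the fibre,
let $E_0$ have the largest $m_j$. Write $m=m_0>1$ and $p=(p_0,mp')$, with
$p'=(p_1',\dots,p_n')$. The $m_j$ are pairwise coprime, so $\mu_E>1/m$
for $E\neq E_0$. That is,
\begin{equation}\label{others}
v_E(x_0)>p_0/m,\qquad v_E(x_i)\geq p_i'+1\quad(i\geq1,\ E\neq E_0).
\end{equation}
Write $w=v_{E_0}(x)=(a,bp')$, where $a/b>p_0/m$.

\emph{Step 1: $b=1$.} Choose a basis $s,z_2,\dots,z_n$ of the Laurent
monomials in $x_1,\dots,x_n$, of $p'$-degrees $1,0,\dots,0$. Put
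$K=\bC(z_2,\dots,z_n)$, so that $f\in K[x_0,s]$. The local ring $R$ of
$Y$ at $E_0$ is a discrete valuation ring with residue field $K$. Its
maximal ideal is generated by the monomials $x_0^is^j\neq1$ with $i\geq0$
and $p_0i+mj\geq0$. One of them has value $1$, so $\gcd(a,b)=1$.

Every Puiseux root $x_0=\xi(s)$ of $f$ of order greater than $p_0/m$
defines a valuation ring which dominates $R$, and hence equals $R$. Over
$K(s)$, the ring $R$ has ramification index $b$ and residue degree $1$.
So there are exactly $b$ such roots, all of order $a/b$. The
corresponding part of the Newton polygon is a single edge, from $s^{l+a}$
to $x_0^bs^l$ for some $l$, with no interior lattice point. Thus
$v_{E_0}(x_0\partial_0f)=b(l+a)$. The wedge product in \eqref{omega} for
$j=0$ is $\pm\frac{ds}s\wedge\bigwedge\frac{dz_k}{z_k}$, which has order
exactly $-1$ along $E_0$. Hence $v_{E_0}(\omega)=-1$ reads
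$a+b|p'|=b(l+a)$, and we get $b=1$ and $l=|p'|$.

Let $x_0h(x_1,\dots,x_n)$ be the part of $f$ at the vertex $x_0s^l$. Then
$h$ is not constant, and the terms of $x_0h$ occur in $f_{(c,p')}$ for
$p_0/m\leq c\leq a$. In particular they occur in $f_p$, and $d(c,p')=1$
in this range.

\emph{Step 2: $a-1<p_0/m$.} Otherwise $q=(a-1,p')$ lies in the range
above. Choose a variable $x_j$ occurring in $h$ and an index $i\neq0,j$,
and put $\ell(u)=(u_0+au_i)/(a+ap_i')$. By \eqref{others} we may apply
\eqref{extend} to $x_0x_i^a$ with $k=a+ap_i'$. By Lemma \ref{upper} and
\eqref{d}, it follows that $d\leq\ell$ on tropical vectors. Lemma
\ref{add} with $r=e_j$ now gives $1=d(q)\leq\ell(q)<1$, which is absurd.

\emph{Step 3.} By Step 2 and \eqref{others}, $v_E(x_i)\geq w_i$ for all
$E$ and $i$. Since $d(w)=1$, \eqref{extend} shows that the weight $w$
satisfies (V), and hence (T) by Lemma \ref{upper} and \eqref{d}. By
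\ref{numerical}, \ref{wellformed} and \ref{geometric}, $w$ is a well
formed canonical weight. The canonical modification is unique, so
$X(w)=Y$. The formula for $K_{X(w)}$ in Proposition \ref{geometric} shows
that each $E$ has $v_E(x_i)=w_i$ for all but at most one $i$. By
\eqref{others}, $E_0$ is then the only component, so $f_p$ involves only
$x_0$. This is impossible, as $f_p$ contains the terms of $x_0h$.
\end{proof}

Consequently \cite[Corollary 2.9]{I} holds as stated there. A weight
$p\in C(f)$ is called \emph{absolutely minimal} if $p_i\leq q_i$ for all
$i$ and all primitive $q\in C(f)\cap N$.

\begin{cor}\label{absolute}
Let $(X,0)$ be log-canonical. A canonical weight $p$ is absolutely
minimal and satisfies $p(f)=|p|$. If $f$ is non-degenerate, an absolutely
minimal weight is canonical.
\end{cor}

\begin{proof}
By Lemma \ref{upper} and \eqref{d}, $d\leq1$ on tropical vectors. By
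Lemma \ref{add} with a suitable $r=e_j$, the same holds on all positive
vectors of $N$. So $q(f)=|q|$ on $C(f)\cap N$. For $p,q\in C(f)$,
condition (a) therefore says that $p_i\leq q_i$ for all $i$. Condition
(b) never holds, since $|q|\leq\mu(q)|p|$ forces $q=\mu(q)p$. Thus
$f$-minimal means absolutely minimal, and we apply Theorem \ref{main} and
Proposition \ref{lc}.
\end{proof}

\section{The counter example to the Reid--Watanabe conjecture}

\begin{say}
Consider the polynomial of \cite[\S 4]{I},
\[
f=x_0x_1x_2x_3+c_0x_0^3+c_1x_1^{a_1}+c_2x_2^{a_2}+c_3x_3^{a_3}
+c_4x_1^2x_2^2,
\]
with $a_i\geq6$ and general coefficients. By Bertini's theorem it is
non-degenerate and defines an isolated singularity. The first term gives
$d\leq1$, so $X$ is log-canonical by Lemma \ref{lower}.

The weights $q=(2,2,1,1)$ and $q'=(2,1,2,1)$ are tropical, with
$d(q)=d(q')=1$. Let $v,v'$ be the valuations constructed for them in
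Lemma \ref{upper}. As $X$ is log-canonical, $c=1$ and
$v(\omega)=v'(\omega)=-1$. In particular $X$ is not canonical.

As a quadratic in $x_1$, the form $f_q$ has coprime coefficients and a
discriminant of degree $3$ in $x_0$, so it is irreducible. By the
construction of $v$, we have $v(h)=q(h)$ unless $f_q$ divides $h_q$. Thus
$v(h)=q(h)$ whenever $q(h)<6$, and symmetrically for $v'$ and $q'$.
\end{say}

\begin{prop}[Ishii]
This singularity has no canonical weight in any system of local analytic
coordinates on $(\bC^4,0)$.
\end{prop}

\begin{proof}
Suppose that $p$ is a canonical weight in coordinates $y_0,\dots,y_3$, in
which $X=\{g=0\}$. By finite determinacy \cite{T}, $g$ becomes a
polynomial after a coordinate change which agrees with the identity to
any prescribed order. For high order this does not alter the $p$-blow-up,
so we may assume that $g$ is a polynomial. Divisors over the origin and
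their discrepancies depend only on the analytic germ.

By \ref{lc}, \ref{absolute} and \ref{geometric}, we have $p(g)=|p|$, and
(V) holds in the coordinates $y$. Applied to $v$ and $v'$, it gives
\[
p_i\leq\min\{v(y_i),v'(y_i)\}=\min\{q(y_i),q'(y_i)\}.
\]
The right hand side is $2$ if the linear part of $y_i$ is a multiple of
$x_0$, and $1$ otherwise. After renumbering the $y_i$, either
$p=(1,1,1,1)$, or $p=(2,1,1,1)$ and the linear part of $y_0$ is a
multiple of $x_0$. In both cases each $y_i$, as a series in $x$, has
$p$-order at least $p_i$. Hence $p(f)\geq p(g)=|p|$. But in the first
case $x_0^3$ has degree $3<4$, and in the second case $x_1^2x_2^2$ has
degree $4<5$.
\end{proof}

\end{document}
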